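\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A Sharp Binding Criterion for Bent Soft Waveguides\\ with a Bias or a Threshold Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when bending forces a bound state in a two-dimensional soft waveguide. The channel profile may be asymmetric and sign-changing, and it may have tails and a bias. All bends by a given angle $\theta$ bind if and only if the transverse operator has a bounded, positive, non-constant solution $\phi$ at its spectral bottom and $[\phi(+\infty)^2-\phi(-\infty)^2]\,\theta\le0$. This removes the symmetry and convexity hypotheses from the theorems of Exner and Vugalter and shows that their condition on the angle is necessary. The existence of spectrum below the threshold is also proved for curves which are not straight at infinity.
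\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A quantum particle guided along a planar curve can be trapped by a bend. In Dirichlet strips \cite{GJ92,EK15} and in leaky wires, where the guide is an attractive $\delta$ interaction \cite{EI01}, any bend has this effect. When the two sides of the guide differ, the direction of the bend may matter. This happens in a strip with one Dirichlet and one Neumann wall \cite{DK02,KK05}, and for a convex leaky wire with a potential bias of critical height \cite{EV16}.

In a \emph{soft waveguide} the particle is held by a regular potential channel of a fixed profile. Exner \cite{Ex20} derived a sufficient condition for binding from the Birman--Schwinger principle, and Kondej, Krej\v{c}i\v{r}\'{\i}k and K\v{r}\'{\i}\v{z} \cite{KKK21} treated a circular arc joining two halflines. The work closest to ours is that of Exner and Vugalter \cite{EV24}. It concerns curves straight outside a compact set and compactly supported profiles, possibly with a constant bias on one side. If the transverse operator has a negative eigenvalue, they find a bound state when the profile is even and unbiased, or when the curve bounds a convex region. If it has a zero-energy resonance, they find one under a sign condition on the total curvature when there is no bias, and under convexity of the biased region when there is one. They prove no result on the absence of bound states.

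Our purpose is to replace this list of cases by one necessary and sufficient condition. It involves the bending angle $\theta$ and the number $\beta=\phi(+\infty)^2-\phi(-\infty)^2$, where $\phi$ is the transverse ground state or resonance function. If $\beta\theta\le0$, every bend binds, with no symmetry or convexity needed. If $\beta\theta>0$, or if no such $\phi$ exists, some bends by the angle $\theta$ do not bind. We also relax the other two restrictions of \cite{EV24}, since neither the curvature nor the profile has to be compactly supported. What we keep is that the classically allowed part of the channel does not overlap itself, and an example shows that this cannot be omitted.

Several ideas in the proof are borrowed. Trial functions depending on the distance from a curve are classical \cite{PW61} and were applied to soft waveguides in \cite{KKK21,EV24}. Their local deformation goes back to Goldstone and Jaffe \cite{GJ92}, and both this deformation and a logarithmic cut-off appear in \cite{EV24}. The main new tool is a weighted version of the inequality of Sz.-Nagy \cite{SN59} for the length of parallel curves. It treats each side of the channel separately, and takes the place of the count of extrema of the distance function in \cite{EV24}, which mixes the two sides unless the curve is convex.

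The results are stated in the next section. Sections~\ref{s:geom} and~\ref{s:exist} contain the proof of existence. In Section~\ref{s:absence} we derive a one-dimensional lower bound and use it to exclude bound states. Section~\ref{s:final} completes the classification and presents the example.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setting of the problem and main results}

We describe the geometry first and then the profile. Let $\Gamma:\R\to\R^2$ be parametrised by arc length, let $T=\Gamma'$, and let $N$ be $T$ rotated by $+\frac\pi2$. The signed curvature is given by $T'=\kappa N$. We put
\[
\Phi(s,t):=\Gamma(s)+tN(s),\qquad J(s,t):=1-\kappa(s)t,\qquad (s,t)\in\R^2,
\]
so that $\partial_s\Phi=JT$. For a fixed $a>0$ we suppose:
\begin{itemize}
\item[(g1)] $T$ is Lipschitz continuous and $\Gamma$ is not a straight line,
\item[(g2)] $a\|\kappa\|_\infty<1$ and $\Phi$ is injective on $\R\times(-a,a)$.
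\end{itemize}
The set $\Phi(I\times(-a,a))$ then has area $2a|I|$, so $\Gamma$ has finite length in every disc. Hence $|\Gamma(s)|\to\infty$ as $|s|\to\infty$, and the curve divides the plane into two regions $\Omega_\pm$, with $N$ pointing into $\Omega_+$. Let $d$ be the signed distance from $\Gamma$, positive in $\Omega_+$. Taking a nearest point of the curve, we can write every $x$ as $\Phi(s,d(x))$. Consequently, $\Phi$ provides locally bi-Lipschitz coordinates in the strip $\Omega^a:=\{|d|<a\}$, with $d\circ\Phi=t$. In the whole plane the area formula gives
\begin{equation}\label{area}
\int_{\R^2}f(x,d(x))\,\D x\le\iint_{\R^2}f(\Phi(s,t),t)\,|J|\,\D s\,\D t\qquad\text{for } f\ge0.
\end{equation}

The largest radius for which both open discs tangent to the curve at $\Gamma(s)$ avoid it is
\[
\varrho(s):=\inf_{s'\ne s}\frac{|\Gamma(s')-\Gamma(s)|^2}{2\,|(\Gamma(s')-\Gamma(s))\cdot N(s)|}\in[a,\infty].
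\]
We have $|\kappa|\le1/\varrho$ a.e. On the set $\{|t|<\varrho(s)\}$ the map $\Phi$ is injective and $d\circ\Phi=t$. Asymptotic straightness, which we need only to control the essential spectrum, means that
\begin{itemize}
\item[(g3)] $\varrho(s)\to\infty$ as $|s|\to\infty$.
\end{itemize}
A \emph{local bend by the angle} $\theta\in(-\pi,\pi)$ is a curve satisfying (g1) and (g2) with $\kappa$ compactly supported and $\int\kappa\,\D s=\theta$. Local bends satisfy (g3), and they include the curves of \cite{EV24}.

The profile is a real function $W\in L^1_{\rm loc}(\R)$, bounded below outside $[-a,a]$. We set
\[
h:=-\frac{\D^2}{\D t^2}+W,\qquad \mu:=\inf\sigma(h),\qquad w:=W-\mu,
\]
and assume:
\begin{itemize}
\item[(w1)] on each of the halflines $t>a$ and $t<-a$, either $w=0$ (an \emph{open} bank), or $w\ge0$ and $w$ is bounded away from zero near infinity (a \emph{closed} bank).
\end{itemize}
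This holds for every profile of the type considered in \cite{EV24},
\begin{equation}\label{EVprofile}
W=v+V_0\mathbf 1_{[a,\infty)},\qquad \supp v\subset[-a,a],\quad V_0\ge0.
\end{equation}
It also holds for Gaussian or harmonic wells, for instance, if $[-a,a]$ contains the turning points of the ground state. The second condition on the profile reads:
\begin{itemize}
\item[(w2)] the equation $\phi''=w\phi$ has a bounded, positive and non-constant solution.
\end{itemize}
We normalise it by $\phi(-a)=1$. It is convex on both banks, so it has limits at $\pm\infty$, and we define
\[
\beta:=\phi(+\infty)^2-\phi(-\infty)^2.
\]
If both banks are closed, then $\mu$ is an isolated eigenvalue, (w2) is automatic, and $\beta=0$. Otherwise (w2) says that $h$ has a threshold resonance. For a resonant profile \eqref{EVprofile} we have $\beta=\phi(a)^2-\phi(-a)^2$ if $V_0=0$, and $\beta=-1$ if $V_0>0$.

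The Hamiltonian $H=-\Delta+W(d(x))$ in $L^2(\R^2)$ is defined through the form of $H-\mu$,
\[
Q[\psi]:=\int_{\R^2}\big(|\nabla\psi|^2+w(d)|\psi|^2\big)\,\D x,\qquad D(Q):=\{\psi\in H^1(\R^2):\,w(d)|\psi|^2\in L^1\}.
\]
It suffices to consider real functions $\psi$.

\begin{proposition}\label{p:ess}
Under {\rm(g1), (g2)} and {\rm(w1)}, the form $Q$ is closed and semibounded, with the core $C_0^\infty(\R^2)$. If {\rm(g3)} and {\rm(w2)} hold as well, the spectrum of $H$ below $\mu$ is discrete.
\end{proposition}

\begin{proof}
By \eqref{area}, $w(d)$ is locally integrable. The negative part $w_-$ is integrable and supported in $[-a,a]$, so $\int w_-y^2\le\int_{-a}^a(\eps y'^2+C_\eps y^2)$ for any $\eps>0$. We apply this on the normal segments of $\Omega^a$, where $J$ lies between two positive constants. It follows that $w_-(d)$ is infinitesimally form-bounded with respect to $-\Delta$, and the first claim is then standard. The second one is proved in Section~\ref{s:absence}.
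\end{proof}

To state the existence result we use the total curvature in a disc and the $H^{-1}$ norm,
\[
\Theta(R):=\int_{\{|\Gamma(s)|<R\}}\kappa\,\D s,\qquad
\|\kappa\|_{-1}:=\sup\Big\{\int\kappa f\,\D s:\ f\in C_0^\infty(\R),\ \|f\|_{H^1}\le1\Big\}.
\]
By (g1) we have $\|\kappa\|_{-1}\in(0,\infty]$.

\begin{theorem}[existence]\label{t:exist}
Assume {\rm(w1)} and {\rm(w2)}. There is a $c>0$, depending only on $W$ and $a$, such that $\inf\sigma(H)<\mu$ for every curve satisfying {\rm(g1), (g2)} and
\begin{equation}\label{cond}
\limsup_{R\to\infty}\,\beta\,\Theta(R)<c\,\|\kappa\|_{-1}^2 .
\end{equation}
In particular, this is so if $\beta=0$, or if $\kappa\in L^1$ and $\beta\int\kappa\,\D s\le0$. If {\rm(g3)} also holds, $H$ has an isolated eigenvalue below $\mu$.
\end{theorem}

\begin{theorem}[absence]\label{t:absence}
Assume {\rm(w1), (w2)} and $\beta\ne0$, and let $L>0$. There are positive numbers $\kappa_0=\kappa_0(W,a)$ and $C_L=C_L(W,a)$ such that $H\ge\mu$ for every curve satisfying {\rm(g1), (g2)} and one of the following conditions:
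\begin{itemize}
\item[\rm(a)] $\beta\kappa\ge0$ a.e. and $\|\kappa\|_\infty\le\kappa_0$,
\item[\rm(b)] $\supp\kappa\subset[-L,L]$ and $\beta\int\kappa\,\D s\ge C_L\|\kappa\|_\infty^2$.
\end{itemize}
\end{theorem}

Together with an argument for profiles violating (w2), these results give the announced criterion.

\begin{theorem}[classification]\label{t:class}
Assume {\rm(w1)} and let $\theta\in(-\pi,\pi)$. The operator $H$ has an isolated eigenvalue below $\mu$ for every local bend by the angle $\theta$ if and only if {\rm(w2)} holds and $\beta\theta\le0$.
\end{theorem}

\begin{remark}
For the profiles \eqref{EVprofile} the comparison with \cite[Theorems~2.2 and~2.4]{EV24} is as follows.
\begin{center}\small
\begin{tabular}{lll}
transverse operator & sufficient by \cite{EV24} & all local bends bind\\ \hline
eigenvalue, $V_0=0$ & $v$ even, or one of $\Omega_\pm$ convex & for every $\theta$\\
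eigenvalue, $V_0>0$ & one of $\Omega_\pm$ convex & for every $\theta$\\
resonance, $V_0=0$ & $\beta\theta\le0$ & if and only if $\beta\theta\le0$\\
resonance, $V_0>0$ & $\Omega_+$ convex & if and only if $\theta\ge0$\\
neither & not treated & for no $\theta$
\end{tabular}
\end{center}
\end{remark}

\begin{remark}
Under (w1) and (w2), weak bends are decided shape by shape. If $k\ne0$ is bounded and compactly supported, the curve with $\kappa=\eps k$ binds for small $\eps>0$ if and only if $\beta\int k\,\D s\le0$. For a fixed angle with $\beta\theta>0$ both possibilities occur. Indeed, inserting many copies of a small bump into a straight end preserves $\theta$ and makes $\|\kappa\|_{-1}$ arbitrarily large, so that \eqref{cond} holds. We do not describe all binding curves in this regime: the thresholds in \eqref{cond} and in Theorem~\ref{t:absence}(b) are both quadratic in $\kappa$, but their norms and constants differ.
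\end{remark}

Finally, (g2) and (w1) have to hold with the same $a$. If the channel may overlap itself, binding can fail even for a symmetric attractive profile.

\begin{proposition}\label{p:example}
Let $W\in C_0^2(\R)$ be even, with $\mu<0$ and $W(0)>\mu$; this covers every nonzero even $W\le0$ in $C_0^2(\R)$ with $W(0)=0$. Then there is a smooth non-straight graph $\Gamma$, coinciding with a line outside a compact set, such that $-\Delta+W(d)\ge\mu$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:exist} -- the geometric part}\label{s:geom}

Put $F:=\phi^2$. Since $F''=2(\phi'^2+w\phi^2)$, the energy density of $\phi(d)$ is $\frac12F''(d)$. We are going to show that its integral against a slowly varying weight can only increase if it is computed as though $(s,t)$ were global coordinates with the \emph{signed} Jacobian $J$.

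\subsection{Preliminaries}

Let $F_0(t):=F(t)-F(\pm\infty)$ for $\pm t>0$.

\begin{lemma}\label{l:profile}
There is a $\gamma>0$ such that
\begin{equation}\label{Fineq}
tF'(t)\le0\quad\text{and}\quad F''(t)\ge\gamma|F'(t)|\qquad\text{for a.e. }|t|>a.
\end{equation}
Moreover, $|\phi'|+|F'|+|F_0|\le C\ee^{-\gamma|t|}$, all moments of $|F''|$ are finite, and $\phi'$ does not vanish identically on $(-a,a)$.
\end{lemma}

\begin{proof}
On an open bank $\phi$ is affine and bounded, hence constant. Suppose that the bank $t>a$ is closed. Then $\phi$ is convex and bounded there, so $\phi'(t)=-\int_t^\infty w\phi<0$, and both $\phi$ and $\phi'$ tend to zero. If $w\ge k^2>0$ on $[t_0,\infty)$, then $(\phi'^2-k^2\phi^2)'=2\phi\phi'(w-k^2)\le0$ there, and therefore $|\phi'|\ge k\phi$. By continuity, $|\phi'|\ge\gamma\phi$ on $[a,\infty)$ for some $\gamma>0$. This gives $F''\ge2\phi'^2\ge\gamma|F'|$ and $\phi\le C\ee^{-\gamma t}$. Convexity yields $|\phi'(t)|\le\phi(t-1)$ for $t\ge a+1$, and the moments of $F''$ are estimated by integration by parts. The other bank is analogous. Finally, if $\phi'(\pm a)=0$, both banks must be open, so $\phi'=0$ on $(-a,a)$ would make $\phi$ constant.
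\end{proof}

Integrals along the curve will be controlled by the weights $q_\nu(x):=\nu(1+|x|)^{-2-\nu}$, $0<\nu\le1$, which satisfy $\int q_\nu\,\D x\le2\pi$. For $|\tau|<a$ we have $q_\nu(\Phi(s,t))\le(1+a+|t|)^3q_\nu(\Phi(s,\tau))$. Multiplying by $J(s,\tau)/2a$, integrating over $\tau$ and $s$, and using (g2), we get
\begin{equation}\label{weight}
\int_\R q_\nu(\Phi(s,t))\,\D s\le\frac\pi a\,(1+a+|t|)^3,\qquad t\in\R.
\end{equation}

\subsection{Parallel sets on one side of the curve}

For a continuous $f=\OO(|x|^{-3})$ and $t>0$ we define the excess
\[
E_f(t):=\int_\R\int_0^tf(\Phi(s,\tau))\,J(s,\tau)\,\D\tau\,\D s-\int_{\{0<d<t\}}f\,\D x.
\]
It vanishes for $t\le a$, and it is monotone in the following sense.

\begin{lemma}\label{l:excess}
Let $t,\lambda>0$, and let $f,g\ge0$ be continuous and compactly supported, with $f(x)\le g(y)$ whenever $|x-y|\le\lambda$. Then $E_f(t)\le E_g(t+\lambda)$.
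\end{lemma}

\begin{proof}
We write $K^t:=\{x:\dist(x,K)<t\}$ and $\omega(\alpha):=(\cos\alpha,\sin\alpha)$.

\emph{Step 1: the excess of a polygon.} Let $P$ be a compact region bounded by a simple closed polygon, traversed with $P$ on the right. Let $n_e$ be the outer normal of a side $e$. At a vertex $z$ this normal turns from $\omega(\alpha_z^-)$ to $\omega(\alpha_z^+)$, where $|\alpha_z^+-\alpha_z^-|<\pi$. Set
\begin{align}
E^P_f(t):={}&\sum_e\int_e\int_0^tf(y+\tau n_e)\,\D\tau\,\D\ell(y)\nonumber\\
&-\sum_z\int_{\alpha_z^-}^{\alpha_z^+}\!\!\int_0^tf(z+\tau\omega(\alpha))\,\tau\,\D\tau\,\D\alpha-\int_{P^t\setminus P}f\,\D x,\label{EP}
\end{align}
with oriented integrals in $\alpha$. Vertices with a flat angle contribute nothing and may be ignored.

Triangulate $P$ by diagonals. The dual graph is a tree, so the triangles $\Delta_1,\dots,\Delta_m$ can be ordered in such a way that each $\Delta_j$, $j\ge2$, shares a side $\sigma_j$ with $P_{j-1}:=\Delta_1\cup\dots\cup\Delta_{j-1}$, and $\sigma_2,\dots,\sigma_m$ are exactly the diagonals. We claim that
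\begin{equation}\label{steiner}
E_f^P(t)=\sum_{j\ge1}\int_{\Delta_j^t}f-\sum_{j\ge2}\int_{\sigma_j^t}f-\int_{P^t}f .
\end{equation}
This is a local form of the additivity of Steiner's formula, cf.~\cite{Ha57}, and we check it directly. Up to null sets, $\Delta_j^t$ consists of $\Delta_j$, three rectangles and three sectors, while $\sigma_j^t$ consists of two rectangles and two half-discs. The triangles add up to $P$. The rectangles over the diagonals cancel, and the remaining ones give the first sum in \eqref{EP}.

Now let the edges of the triangulation leave a vertex $z$ in the directions $\alpha_0<\dots<\alpha_k$, with $P$ occupying the angle $[\alpha_0,\alpha_k]$. The sectors at $z$ correspond to the intervals $[\alpha_i+\frac\pi2,\alpha_{i-1}+\frac{3\pi}2]$, $1\le i\le k$, and the half-discs to $[\alpha_i+\frac\pi2,\alpha_i+\frac{3\pi}2]$, $1\le i<k$. The difference of the angular integrals telescopes to the oriented integral from $\alpha_k+\frac\pi2=\alpha_z^+$ to $\alpha_0+\frac{3\pi}2=\alpha_z^-$. This proves \eqref{steiner}.

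\emph{Step 2: monotonicity for a polygon.} We have $P_j^t=P_{j-1}^t\cup\Delta_j^t$ and $\sigma_j^t\subset P_{j-1}^t\cap\Delta_j^t$. By inclusion--exclusion, \eqref{steiner} becomes
\[
E_f^P(t)=\sum_{j\ge2}\int_{Z_j(t)}f,\qquad Z_j(t):=\big(P_{j-1}^t\cap\Delta_j^t\big)\setminus\sigma_j^t .
\]
On $\R^2\setminus\sigma_j$ consider the map $M_j(x):=x+\lambda\nabla\dist(x,\sigma_j)$. It is a translation on each of the two half-strips over $\sigma_j$, and a radial shift on each of the two remaining half-planes. Thus it is injective, with Jacobian at least one. It moves each point by $\lambda$ and increases its distance from $\sigma_j$ by exactly $\lambda$, so it maps $Z_j(t)$ into $Z_j(t+\lambda)$. Hence
\[
\int_{Z_j(t)}f\le\int_{Z_j(t)}g\circ M_j\le\int_{Z_j(t+\lambda)}g,
\]
and summation gives $E^P_f(t)\le E^P_g(t+\lambda)$.

\emph{Step 3: approximation.} For a small $\delta>0$ let $\Gamma_\delta$ be the broken line with vertices $\Gamma(k\delta)$, $k\in\mathbb Z$. For $s\in[k\delta,(k+1)\delta]$ the normal line at $\Gamma(s)$ meets the $k$th chord transversally, at a point $\Phi(s,u_\delta(s))$. The function $u_\delta$ is continuous, $|u_\delta|\le\delta$, and $u_\delta(k\delta)=0$, so these points fill $\Gamma_\delta$. By (g2) the broken line is simple, and the closed region $\Omega_\delta$ on its right satisfies
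\begin{equation}\label{sandwich}
\{d\le-\delta\}\subset\Omega_\delta\subset\{d\le\delta\},\qquad\{d<t-\delta\}\subset\Omega_\delta^t\subset\{d<t+\delta\}.
\end{equation}

Take an open disc $B$ which meets $\Gamma_\delta$ and contains the closed $(t+\lambda)$-neighbourhood of $\supp f\cup\supp g$. Choose a bounded arc of $\Gamma_\delta$ containing $\Gamma_\delta\cap B$, and a square, in general position with respect to $\Gamma_\delta$, whose interior contains $B$ and this arc. The broken line cuts the square into finitely many simple polygons. Let $P$ be the one adjacent to the arc from the right. Every point of $\Omega_\delta\cap B$ is joined to the arc by a segment in $\Omega_\delta\cap B$, so $P\cap B=\Omega_\delta\cap B$. We may therefore evaluate $E^P_f(t)$ and $E_g^P(t+\lambda)$ using $\Omega_\delta$ and the sides and vertices of $\Gamma_\delta$.

The $k$th chord has the direction $T(s_k)$ for some $s_k\in[k\delta,(k+1)\delta]$. As $\delta\to0$, the first sum in \eqref{EP} tends to $\int_\R\int_0^tf(\Phi)\,\D\tau\,\D s$. The second sum is
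\[
\sum_k\int_{s_{k-1}}^{s_k}\int_0^tf\big(\Gamma(k\delta)+\tau N(s)\big)\,\tau\kappa(s)\,\D\tau\,\D s\longrightarrow\int_\R\int_0^tf(\Phi)\,\tau\kappa\,\D\tau\,\D s .
\]
The last integral in \eqref{EP} tends to $\int_{\{0<d<t\}}f$ by \eqref{sandwich}, because the level sets of $d$ are null by \eqref{area}. Thus $E_f^P(t)\to E_f(t)$. In the same way $E_g^P(t+\lambda)\to E_g(t+\lambda)$, and Step~2 gives the claim.
\end{proof}

\begin{proposition}\label{p:compare}
Let $\eta\in C^1(\R^2)$ be positive, with $\eta=\OO(|x|^{-3})$ and $|\nabla\eta|\le\gamma\eta$. Then
\begin{equation}\label{compare}
\int_{\R^2}\eta\,F''(d)\,\D x\le\iint_{\R^2}\eta(\Phi(s,t))\,F''(t)\,J(s,t)\,\D s\,\D t,
\end{equation}
and both integrals converge absolutely.
\end{proposition}

\begin{proof}
The convergence follows from \eqref{area}, \eqref{weight} and Lemma~\ref{l:profile}. The first two of these also show that $E:=E_\eta$ is locally absolutely continuous, with $|E'(t)|\le C(1+t)^4$.

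Let $\zeta_R(x):=\min\{1,(R-|x|)_+\}$. Since $\ln\eta$ is $\gamma$-Lipschitz, Lemma~\ref{l:excess} applies to $f=\ee^{-\gamma\lambda}\eta\zeta_R$ and $g=\eta\zeta_{R+\lambda}$. Letting $R\to\infty$, we see that $\ee^{\gamma t}E(t)$ is non-decreasing. As $E=0$ on $(0,a]$, it follows that $E\ge0$ and $E'+\gamma E\ge0$.

The part $t>0$ of the right-hand side of \eqref{compare} minus the part $d>0$ of the left-hand side equals $\int_a^\infty F''E'\,\D t$. Integration by parts gives $\int_a^\infty F''E=\int_a^\infty|F'|E'$, and so by \eqref{Fineq}
\[
\int_a^\infty F''E'=\int_a^\infty F''(E'+\gamma E)-\gamma\int_a^\infty|F'|E'\ge\gamma^2\int_a^\infty|F'|E\ge0 .
\]
The other side is handled by reversing the orientation of $\Gamma$, which changes the signs of $t$, $d$ and $\kappa$ and preserves $J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completing the proof of Theorem~\ref{t:exist}}\label{s:exist}

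\subsection{The trial functions}

Fix a smooth non-increasing $\chi:\R\to(0,1]$ with $\chi(y)=1$ for $y\le1$ and $\chi(y)=\ee^{-y^2}$ for $y\ge2$. We put
\[
\chi_n(x):=\chi\big(n^{-1}\ln|x|\big),\qquad\eta_n:=\chi_n^2,\qquad\psi_n:=\phi(d)\,\chi_n .
\]
The function $\eta_n$ belongs to the Schwartz class and equals one for $|x|\le\ee^n$. Moreover, $|\nabla\ln\eta_n|\le C\sup_{y\ge1}y\,\ee^{-ny}\le\gamma$ for large $n$, so Proposition~\ref{p:compare} applies to it. Here and below $C$ does not depend on $n$. The derivatives of $\chi$ are $\OO(\ee^{-y})$ and $\ln|x|$ is harmonic away from the origin. This gives, with $\nabla^2$ denoting the Hessian,
\begin{equation}\label{cutoff}
|\nabla^2\eta_n|\le Cq_{1/n},\qquad|\Delta\eta_n|+|\nabla\chi_n|^2+|\nabla\eta_n|^2+|\nabla^2\eta_n|^2\le\frac Cn\,q_{1/n}.
\end{equation}

We have $\psi_n\in D(Q)$ by \eqref{area}, \eqref{weight} and Lemma~\ref{l:profile}, since $0\le2wF\le F''$ on the banks. Using $|\nabla d|=1$ a.e. and integrating the cross term $\frac12\nabla(F(d))\cdot\nabla\eta_n$ by parts, we find
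\[
2Q[\psi_n]=\int_{\R^2}\eta_nF''(d)\,\D x+\int_{\R^2}F(d)\big(2|\nabla\chi_n|^2-\Delta\eta_n\big)\,\D x .
\]
The last integral is $\OO(n^{-1})$ by \eqref{cutoff}. We estimate the first one by \eqref{compare}, writing $u:=\eta_n\circ\Phi$. For a fixed $s$, integration by parts yields
\[
\int_\R F''uJ\,\D t=-\int_\R F'u_tJ\,\D t+\kappa\int_\R F'u\,\D t,\qquad
\int_\R F'u\,\D t=\beta\,u(s,0)-\int_\R F_0u_t\,\D t,
\]
where we have used $F_0(0-)-F_0(0+)=\beta$. Consequently,
\begin{equation}\label{upper0}
2Q[\psi_n]\le\beta\int_\R\kappa\,\eta_n(\Gamma)\,\D s-\int_\R\kappa f_n\,\D s-\int_\R F'\,\Pi\,\D t+\OO(n^{-1}),
\end{equation}
where
\[
f_n(s):=\int_\R F_0(t)\,u_t(s,t)\,\D t,\qquad\Pi(t):=\int_\R u_t(s,t)\,J(s,t)\,\D s .
\]
All these integrals converge absolutely by \eqref{weight} and Lemma~\ref{l:profile}.

\subsection{The error terms}

We have $u_t=N\cdot\nabla\eta_n(\Phi)$ and $u_{tt}=N\cdot\nabla^2\eta_n(\Phi)N$. Integrating the derivative $\partial_s(T\cdot\nabla\eta_n(\Phi))$ over $s$, we get
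\begin{equation}\label{tangential}
-\int_\R\kappa u_t\,\D s=\int_\R J\;T\cdot\nabla^2\eta_n(\Phi)T\,\D s .
\end{equation}
Therefore
\[
\Pi'(t)=\int_\R(u_{tt}J-\kappa u_t)\,\D s=\int_\R J\,(\Delta\eta_n)(\Phi)\,\D s,
\]
while $\Pi(0)=\int_{\Omega_-}\Delta\eta_n\,\D x$ by the divergence theorem. In view of \eqref{weight} and \eqref{cutoff}, this implies $|\Pi(t)|\le Cn^{-1}(1+|t|)^5$. The third term on the right-hand side of \eqref{upper0} is thus $\OO(n^{-1})$.

Regarding $\eta_n$ as a function of the radius, we can write the first term as $\int\beta\Theta(R)(-\eta_n'(R))\,\D R$. This is an average of $\beta\Theta(R)$ over $R\ge\ee^n$. Denoting the left-hand side of \eqref{cond} by $\Lambda$, we arrive at
\begin{equation}\label{upper}
2\limsup_{n\to\infty}Q[\psi_n]\le\Lambda+\limsup_{n\to\infty}\Big|\int_\R\kappa f_n\,\D s\Big| .
\end{equation}
For the remaining term we have two bounds,
\begin{equation}\label{twobounds}
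\Big|\int_\R\kappa f_n\,\D s\Big|\le C\qquad\text{and}\qquad\|f_n\|_{H^1(\R)}\le Cn^{-1/2}.
\end{equation}
The first follows from \eqref{tangential}, whose right-hand side is at most $C(1+|t|)^4$ in modulus. For the second, note that $|u_t|+|\partial_su_t|\le C(1+|t|)(|\nabla\eta_n|+|\nabla^2\eta_n|)(\Phi)$. By \eqref{weight} and \eqref{cutoff} we get $\|u_t(\cdot,t)\|_{H^1}\le Cn^{-1/2}(1+|t|)^{5/2}$, which can be integrated against $|F_0|$.

\subsection{Conclusion}

By Lemma~\ref{l:profile} there is a $\zeta\in C_0^\infty(-a,a)$ with $\int\phi'\zeta\,\D t=1$. For $f\in C_0^\infty(\R)$ let $g$ equal $f(s)\zeta(t)$ in $\Omega^a$ and zero elsewhere. Since $1-|t|/a\le J\le2$ in the strip, we have $Q[g]\le M\|f\|^2_{H^1}$ with an $M>0$ independent of $\Gamma$ and $f$. For large $n$ we have $\chi_n=1$ on $\supp g$, and the equation $\phi''=w\phi$ gives
\[
Q(\psi_n,g)=\iint f\,(\phi'\zeta'+w\phi\zeta)\,J\,\D t\,\D s=\int_\R\kappa f\,\D s .
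\]

Set $c:=2/M$ and suppose that \eqref{cond} holds but $Q\ge0$. The Schwarz inequality for the non-negative form $Q$ then yields
\[
\|\kappa\|_{-1}^2\le M\limsup_{n\to\infty}Q[\psi_n].
\]
Condition \eqref{cond} implies $\Lambda<\infty$. Hence \eqref{upper} and the first bound in \eqref{twobounds} show that $\|\kappa\|_{-1}$ is finite. Now the second bound can be used. As $f_n\in H^1\cap L^1$ and $\kappa$ is bounded, we have $|\int\kappa f_n|\le\|\kappa\|_{-1}\|f_n\|_{H^1}\to0$. Applying \eqref{upper} once more, we obtain $c\|\kappa\|_{-1}^2\le\Lambda$, contrary to \eqref{cond}.

Thus $\inf\sigma(H)<\mu$. The last claim of the theorem follows from Proposition~\ref{p:ess}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem~\ref{t:absence} and Proposition~\ref{p:ess}}\label{s:absence}

\subsection{A one-dimensional lower bound}

Assume (w1) and (w2). Let $b_\pm:\R\to[a,\infty]$ be measurable functions such that $\Phi$ is injective and $d\circ\Phi=t$ on $\mathcal D:=\{-b_-(s)<t<b_+(s)\}$. For a real $\psi\in C_0^\infty(\R^2)$ we put
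\[
m(s):=\frac1{2a}\int_{-a}^a\frac{\psi(\Phi(s,t))}{\phi(t)}\,\D t,\qquad r(s):=|\phi'(b_+(s))|+|\phi'(-b_-(s))|,
\]
with $\phi'(\pm\infty)=0$.

\begin{lemma}\label{l:lower}
There are positive $\eps_0,c_1,C_1$, depending only on $W$ and $a$, with the following property. Suppose that for a.e.\ $s$ for which $\psi(\Phi(s,\cdot))\not\equiv0$ on $(-a,a)$ we have $|\kappa(s)|+r(s)\le\eps_0$, and $J(s,\cdot)\ge\frac12$ on $(-b_-(s),b_+(s))$. Then
\begin{equation}\label{lower}
Q[\psi]\ge\int_\R\Big\{c_1m'^2+\Big[\frac12\beta\kappa-C_1(\kappa^2+r)\Big]m^2\Big\}\,\D s .
\end{equation}
\end{lemma}

\begin{proof}
Write $y:=\psi\circ\Phi$. Let $u:=y/\phi$ for $|t|\le a$, and extend $u$ by the values $u(s,\pm a)$ to $\pm t>a$. The integrand of $Q$ is non-negative outside $\Omega^a$. We discard the complement of $\Phi(\mathcal D)$, and also the longitudinal derivative outside $\Omega^a$. Inside the strip this derivative contributes
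\[
\int_{-a}^aFu_s^2J^{-1}\,\D t\ge c_1m'(s)^2 .
\]
It remains to estimate $I:=\int_{-b_-}^{b_+}(y_t^2+wy^2)|J|\,\D t$ for a fixed $s$. If $y$ vanishes on $(-a,a)$, then $I\ge0=m$, so we may assume that the hypotheses on $\kappa$, $r$ and $J$ hold.

For $|t|<a$ we have $y_t^2+wy^2=Fu_t^2+\frac12(F'u^2)_t$, and therefore
\begin{equation}\label{inside}
\int_{-a}^a(y_t^2+wy^2)J\,\D t=\int_{-a}^aFu_t^2J\,\D t+\frac12\big[F'u^2J\big]_{-a}^a+\frac\kappa2\int_{-a}^aF'u^2\,\D t .
\end{equation}
On the bank $t>a$ we claim that
\begin{equation}\label{outside}
\int_a^{b_+}(y_t^2+wy^2)J\,\D t\ge\Big[-\frac12F'(a)J(s,a)+\frac\kappa2\int_a^\infty F'\,\D t-C(\kappa^2+r)\Big]u(s,a)^2 .
\end{equation}
By homogeneity we may take $u(s,a)=1$. Since $w\ge0$, truncation allows us to assume $0\le y\le\phi(a)$. Completing the squares, we get
\[
(y_t^2+wy^2)J\ge2(y_t\phi'+wy\phi)-\frac{\phi'^2+w\phi^2}J=2(y\phi')_t-\frac{F''}{2J}.
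\]
Here $J^{-1}=1+\kappa t+\kappa^2t^2J^{-1}\le1+\kappa t+2\kappa^2t^2$, and the last polynomial is positive for all $t$. Moreover, $2[y\phi']_a^{b_+}\ge\int_a^\infty F''-2\phi(a)r$. The left-hand side of \eqref{outside} is therefore at least $\frac12\int_a^\infty F''J\,\D t-C(\kappa^2+r)$, and an integration by parts gives \eqref{outside}.

We add \eqref{inside}, \eqref{outside} and the analogous bound for $t<-a$. The boundary terms cancel, leaving
\[
I\ge\frac12\int_{-a}^aFu_t^2\,\D t+\frac\kappa2\int_\R F'u^2\,\D t-C(\kappa^2+r)\max_tu^2 .
\]
With $G:=\|u_t\|_{L^2(-a,a)}$ we have $|u-m|\le\sqrt{2a}\,G$. Since $\int_\R F'=\beta$, it follows that
\[
I\ge c_2G^2+\tfrac12\beta\kappa m^2-C|\kappa|\big(|m|G+G^2\big)-C(\kappa^2+r)(m^2+G^2)
\]
with some $c_2>0$. We use $C|\kappa||m|G\le\frac12c_2G^2+C'\kappa^2m^2$ and take $\eps_0$ so small that the remaining multiples of $G^2$ are absorbed. This proves \eqref{lower}.
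\end{proof}

\subsection{The essential spectrum}

We finish the proof of Proposition~\ref{p:ess}. Choose $b_\pm:=\max\{a,\frac12\varrho\}$. By (g3), $|\kappa|+r\to0$ as $|s|\to\infty$, and $J\ge\frac12$ in $\mathcal D$ for large $|s|$. Given $\eps>0$, Lemma~\ref{l:lower} thus yields $Q[\psi]\ge-\eps\|\psi\|^2$ for all $\psi\in C_0^\infty$ supported outside a sufficiently large disc. The IMS localisation formula and the semiboundedness of $Q$ then give a disc $B$ such that
\[
Q[\psi]\ge-\eps\|\psi\|^2-C\|\psi\|_{L^2(B)}^2,\qquad\psi\in D(Q).
\]
The restriction map $D(Q)\to L^2(B)$ is compact, so $\inf\sigma_{\rm ess}(H)\ge\mu-\eps$ for every $\eps>0$. \qed

\subsection{Absence of bound states}

\emph{Proof of Theorem~\ref{t:absence}(a).} Reversing the orientation of $\Gamma$ and reflecting $W$ preserves $H$ and changes the signs of $\beta$ and $\kappa$. We may therefore assume $\beta>0$ and $\kappa\ge0$. Then $\phi(+\infty)>0$, so the bank $t>a$ is open and $\phi'(a)=0$. The set $\overline{\Omega}_+$ is closed, connected and locally convex, hence convex. Thus $\Phi$ is injective, with $d\circ\Phi=t$, on $\R\times(-\infty,a)$.

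We take $b_+=a$ and $b_-=\infty$, which gives $r=0$. If $\kappa_0\le\min\{\eps_0,\frac1{2a},\frac\beta{2C_1}\}$, Lemma~\ref{l:lower} applies and the integrand in \eqref{lower} is non-negative. \qed

\medskip\noindent
\emph{Proof of Theorem~\ref{t:absence}(b).} Put $\eps:=\|\kappa\|_\infty$ and $\theta:=\int\kappa\,\D s$. The hypothesis implies $\eps\le2L|\beta|/C_L$, so we can make $\eps$ as small as needed by taking $C_L$ large. The constants $C$ below depend only on $W$, $a$ and $L$.

Between $s$ and $s'$ the tangent turns by at most
\[
\eps\,\big|[s,s']\cap[-L,L]\big|\le(4L+2)\,\eps\,\frac{|s'-s|}{1+|s|}.
\]
This inequality is clear for $|s|\le2L$; for $|s|>2L$ the left-hand side vanishes unless $|s'-s|\ge\frac12|s|$. Hence $|(\Gamma(s')-\Gamma(s))\cdot N(s)|\le C\eps|s'-s|^2/(1+|s|)$. If $2L\eps\le1$, we also have $|\Gamma(s')-\Gamma(s)|\ge\frac12|s'-s|$. Together these bounds give $\varrho(s)\ge(1+|s|)/(C\eps)$. For small $\eps$ we can thus take $b_\pm:=\frac12\varrho$, and the exponential decay of $\phi'$ yields $r(s)\le C\eps^2(1+|s|)^{-3}$.

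Lemma~\ref{l:lower} now applies. Using $|m(s)-m(0)|\le|s|^{1/2}\|m'\|$ in \eqref{lower}, we obtain
\begin{align*}
Q[\psi]&\ge c_1\|m'\|^2+\tfrac12\beta\theta\,m(0)^2-C\eps\big(|m(0)|\,\|m'\|+\|m'\|^2\big)-C\eps^2\big(m(0)^2+\|m'\|^2\big)\\
&\ge\big(\tfrac12\beta\theta-C'\eps^2\big)\,m(0)^2
\end{align*}
for small $\eps$. The right-hand side is non-negative if $C_L\ge2C'$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding proofs: Theorem~\ref{t:class} and Proposition~\ref{p:example}}\label{s:final}

\begin{proof}[Proof of Theorem~\ref{t:class}]
The condition is sufficient by Theorem~\ref{t:exist}. For the necessity, fix a smooth non-straight Lipschitz graph with compactly supported curvature of integral $\theta$. If $\theta\ne0$, choose it with $\theta\kappa\ge0$. Such a curve has $\inf\varrho>0$. Its large dilates are therefore local bends by the angle $\theta$, with $\inf\varrho$ arbitrarily large and $\|\kappa\|_\infty$ arbitrarily small. If (w2) holds and $\beta\theta>0$, they satisfy $H\ge\mu$ by Theorem~\ref{t:absence}(a).

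Suppose next that (w2) fails. The case $w\equiv0$ is trivial, so we exclude it. One of the banks is open, and by reflection we may assume that it is $t<-a$. Let $\phi$ now denote the solution of $\phi''=w\phi$ which equals one there.

This solution is positive. Indeed, since $h\ge\mu$, the equation has a positive solution $\tilde\phi$ on $\R$ by Sturm's theory. It is affine for $t<-a$, which forces $\tilde\phi'(-a)\le0$, and hence $(\phi/\tilde\phi)'=-\tilde\phi'(-a)/\tilde\phi^2\ge0$.

As $\phi$ is non-constant and (w2) fails, $\phi$ is unbounded, so $\phi'(b)>0$ for some $b>a$. For $y=\phi u\in H^1(-a,b)$ we then have
\[
\int_{-a}^b(y'^2+wy^2)\,\D t=\int_{-a}^b\phi^2u'^2\,\D t+\phi(b)\phi'(b)\,u(b)^2\ge c_3\int_{-a}^b(y'^2+|w|y^2)\,\D t
\]
with some $c_3>0$, because the middle expression is equivalent to $\|u\|_{H^1}^2$. Take a dilate with $\inf\varrho>b$ and $b\|\kappa\|_\infty\le c_3$. Then $\int_{-a}^b(y'^2+wy^2)J\,\D t\ge0$ on almost every normal segment, and $w(d)\ge0$ in the rest of the plane. Hence $H\ge\mu$.
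\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:example}]
The idea is that fine oscillations of the curve push the two halves of the profile apart. Let $\supp W\subset[-A,A]$ and let $\phi$ be the positive, even ground state of $h$. Fix a nonzero $g\in C_0^\infty(\R)$ with $0\le g\le1$. For $0<\eps<1$ let $\Gamma$ be the graph
\[
x_2=\eps\,g(x_1)\sin(x_1/\eps^2),
\]
and put $U_\eps(x):=W(d(x))-W(x_2)$. Both terms vanish for $|x_2|>A+1$. If $|x_2|\le A+1$ and $\dist(x_1,\supp g)>A+1$, then $d(x)=x_2$. Thus $U_\eps$ is supported in a fixed rectangle $\mathcal R$. We claim that, uniformly in $\mathcal R$,
\begin{equation}\label{Ueps}
U_\eps(x)=-\eps\,g(x_1)\,W'(|x_2|)+\OO(\eps^2).
\end{equation}

For $|x_2|\le\eps$ we have $|d|\le2\eps$, and \eqref{Ueps} follows from $W'(0)=0$. Let $|x_2|>\eps$. The curve lies between the graphs of $\pm\eps g$, whose slopes are $\OO(\eps)$, so $|d(x)|\ge|x_2|-\eps g(x_1)-C\eps^2$. It also touches both these graphs over every interval of length $2\pi\eps^2$, so $|d(x)|\le|x_2|-\eps g(x_1)+C\eps^2$. Taylor's formula now gives \eqref{Ueps}.

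The identity $(w\phi^2-\phi'^2)'=W'\phi^2$ yields $\int_0^\infty W'\phi^2\,\D t=-w(0)\phi(0)^2$. Since $w(0)>0$, we get
\[
\int_{\mathcal R}U_\eps\,\phi(x_2)^2\,\D x=2\eps\,w(0)\phi(0)^2\int_\R g\,\D x_1+\OO(\eps^2)\ge c_4\eps
\]
with $c_4>0$ for small $\eps$. Write a real $\psi\in C_0^\infty(\R^2)$ as $\phi(x_2)u(x)$. On $\mathcal R$ decompose $u=\bar u+\tilde u$, where $\bar u$ is the mean value. The ground-state representation and the Poincar\'e inequality give, with norms in $L^2(\mathcal R)$ and some $c_5>0$,
\[
Q[\psi]=\int_{\R^2}\phi(x_2)^2\big(|\nabla u|^2+U_\eps u^2\big)\,\D x\ge c_5\|\tilde u\|^2+c_4\eps\,\bar u^2-C\eps\big(|\bar u|\,\|\tilde u\|+\|\tilde u\|^2\big).
\]
The right-hand side is non-negative for all $\psi$ once $\eps$ is small enough.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
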